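# Vector valued modular forms on the three dimensional ball: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

## Introduction

In [FS3], Freitag and Salvati Manni studied a module $\mathcal M=\bigoplus\mathcal M(r)$ of vector valued modular forms for the Picard modular group $\Gamma_3[\sqrt{-3}]$, following work of Cléry and van der Geer [CG] in dimension two. The ring of scalar forms $A=\mathbb C[T_1,\dots,T_5]$ is the coordinate ring of the Segre cubic. The ten Cohen–Rankin brackets $\{T_i,T_j\}\in\mathcal M(5)$ generate a submodule $\mathcal N$. Their main result, Theorem 5.7, rests on computer calculations. It states that the brackets and one further element generate $\mathcal M$, and it lists the Hilbert functions of $\mathcal M$ and $\mathcal N$.

Here we determine $\mathcal M$ by a short argument that can be checked by hand. The answer is
$$\mathcal M=\mathcal N,\qquad \sum_r\dim\mathcal M(r)\,t^r=\frac{10t^5-t^{14}}{(1-t^3)^4}.$$
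So the generation statement holds in a stronger form: the brackets alone suffice. But **Theorem 5.7 is false as printed, and what we prove is its corrected form.** The additional element is not holomorphic, and both printed Hilbert functions have the wrong order of growth (Remark 4.2). The automorphy factor also needs a contragredient (Sect. 2). These comments concern the arXiv text of April 2014. We have not been able to compare it with the journal version.

The proof in [FS3] uses the ramification locus, a modular form of weight 5 that cuts it out, a formula for a Jacobian determinant, and machine computations of torsion and of intersections of modules. We need none of these. We work on the cone over the ball and show that every invariant homogeneous holomorphic differential there has the form $\sum a_i\,dT_i$ with $a_i\in A$. The reason is that the Segre cubic is a hypersurface whose singularities have codimension three. The module $\mathcal M$ consists of the differentials that vanish on the Euler field, and its generators, relations and Hilbert function follow at once. The only fact specific to our group that we quote is the structure of $A$, which is also the starting point of [FS3].

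The closest earlier results are those of Wieber [Wi] and of Freitag and Salvati Manni [FS2], where brackets generate modules over polynomial rings. Treating modular forms as rational tensors on the modular variety is Wieber's method, and the use of Cramer's rule in Sect. 3 follows [FS2, FS3]. Our two lemmas are classical in substance, and we prove both. Lemma 1.1 is a case of Lipman's reflexivity criterion [Li] and of the de Rham–Saito division lemma [Sa]. Lemma 3.1 is the usual descent of invariant differentials, compare [So].

Sect. 1 contains the algebra, Sect. 2 the definitions, and Sect. 3 the description of the invariant differentials. The main result is Theorem 4.1.

## 1. Differential modules over a hypersurface ring

Let $S\in R=\mathbb C[X_1,\dots,X_m]$ be irreducible and homogeneous of degree $n\ge2$, and let $C\subset\mathbb C^m$ be its zero set. Put $A=R/(S)$ and let $K$ be its field of fractions. We write $T_i$ and $S_i$ for the classes of $X_i$ and $\partial S/\partial X_i$ in $A$, and $\nabla S=(S_1,\dots,S_m)$.

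**1.1 Lemma.** *Assume that the singular locus of $C$ has codimension at least three in $C$.*

*a) If $h\in K$ and $h\nabla S\in A^m$, then $h\in A$.*

*b) If $g\in K^m$ and all $c_{ij}=S_ig_j-S_jg_i$ lie in $A$, then $g\in A^m+K\,\nabla S$.*

*Proof.* We use the unmixedness theorem [Ma, §17]: in the Cohen–Macaulay ring $A$, the associated primes of an ideal generated by a regular sequence of length $l$ have height $l$. By assumption, no prime of height at most two contains all $S_i$. So three general $\mathbb C$-linear combinations of the $S_i$, chosen one after the other, form a regular sequence. The lemma is unchanged if one matrix in $\mathrm{GL}(m,\mathbb C)$ is applied to both $\nabla S$ and $g$. Hence we may assume that $S_1,S_2,S_3$ is a regular sequence.

a) It is enough that $p=hS_1$ and $q=hS_2$ lie in $A$. Indeed, $S_2p=S_1q$ gives $p\in S_1A$.

b) The identity $S_3c_{12}=S_2c_{13}-S_1c_{23}$ shows that $c_{12}=S_1a_2-S_2a_1$ with $a_1,a_2\in A$. This means
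$$\frac{g_1-a_1}{S_1}=\frac{g_2-a_2}{S_2}=:h.$$
Replace $g$ by $g-h\nabla S$. The $c_{ij}$ do not change, and now $g_1,g_2\in A$. For every $j$, the elements $S_1g_j=c_{1j}+S_jg_1$ and $S_2g_j=c_{2j}+S_jg_2$ then lie in $A$. The proof of a) gives $g_j\in A$. ∎

The module of Kähler differentials of $A$ is
$$\Omega=A^m/A\,\nabla S,$$
where the class of the $i$-th unit vector is written $dT_i$. We give $T_i$ and $dT_i$ degree one. Since $\sum T_iS_i=0$, there is an $A$-linear map
$$\iota:\Omega\longrightarrow A,\qquad dT_i\longmapsto T_i.$$
Let $\mathcal N\subset\Omega$ be the submodule generated by the brackets
$$\{T_i,T_j\}=T_j\,dT_i-T_i\,dT_j.$$
(The brackets in [FS3] carry an additional factor 3.)

**1.2 Proposition.** *The module $\mathcal N$ is the kernel of $\iota$. Its Hilbert series is*
$$1+(ms-s^n-1)\,\frac{1-s^n}{(1-s)^m}.$$

**Supplement.** *Skew symmetry and the following relations give a presentation of $\mathcal N$:*
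$$T_i\{T_j,T_k\}+T_j\{T_k,T_i\}+T_k\{T_i,T_j\}=0,\qquad \sum_i S_i\{T_i,T_j\}=0.\tag{1}$$

*Proof.* Let $\Lambda^p$ be the module of polynomial $p$-forms on $\mathbb C^m$, so that $\Omega=\Lambda^1/(S\Lambda^1+R\,dS)$. The map $\iota$ is induced by contraction with $\sum X_i\,\partial/\partial X_i$, which we also call $\iota$. On forms of total degree $k$, Cartan's formula reads $\iota d+d\iota=k$. Hence for $p\ge1$ every $p$-form killed by $\iota$ lies in $\iota\Lambda^{p+1}$.

Clearly $\iota\mathcal N=0$. Conversely, let $\alpha\in\Lambda^1$ represent an element of the kernel, so that $\iota\alpha=bS$ with $b\in R$. The form $\alpha-\frac bn\,dS$ represents the same element and is killed by $\iota$. So it lies in $\iota\Lambda^2$, which is generated by the forms $X_j\,dX_i-X_i\,dX_j$.

The Hilbert series of $A$ is $H=(1-s^n)/(1-s)^m$. That of $\Omega$ is $(ms-s^n)H$, and that of $\iota\Omega=(T_1,\dots,T_m)$ is $H-1$. Their difference is the series of $\mathcal N$.

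For the supplement, the relations (1) are immediate. An arbitrary relation between the brackets lifts to a form $\beta\in\Lambda^2$ with $\iota\beta=S\theta+h\,dS$, where $\theta\in\Lambda^1$ and $h\in R$. Applying $\iota$ gives $\iota\theta=-nh$, and therefore $\iota(dS\wedge\theta)=n\,\iota\beta$. Thus $\beta\in\iota\Lambda^3+dS\wedge\Lambda^1$. The generators $\iota(dX_i\wedge dX_j\wedge dX_k)$ and $dS\wedge dX_j$ of this module give the relations (1). ∎

## 2. The ball and its cone

Let $\zeta=e^{2\pi i/3}$. The group $\Gamma=\Gamma_3[\sqrt{-3}]$ consists of the matrices in $\mathrm{GL}(4,\mathbb Z[\zeta])$ that are congruent to the identity modulo $\sqrt{-3}$ and preserve the form $|z_0|^2-|z_1|^2-|z_2|^2-|z_3|^2$. It acts on the cone $\tilde{\mathcal B}\subset\mathbb C^4$ where this form is positive. The coordinates $z_0$ and $w_\nu=z_\nu/z_0$ identify $\tilde{\mathcal B}$ with $\mathbb C^*\times\mathcal B$, where $\mathcal B\subset\mathbb C^3$ is the unit ball. We write the action as
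$$\gamma(z_0,w)=(j(\gamma,w)z_0,\ \gamma w)$$
and denote the Jacobian matrix of $w\mapsto\gamma w$ by $J(\gamma,w)$.

A function or differential on $\tilde{\mathcal B}$ is *homogeneous of weight $k$* if pull-back by $z\mapsto tz$ multiplies it by $t^{-k}$. A scalar modular form is a homogeneous $\Gamma$-invariant holomorphic function. In this dimension no condition at the cusps is needed. From now on, $A$ is the graded ring of these forms. We quote its structure from [FS1], see also [Ko].

**2.1 Theorem.** *There are forms $T_1,\dots,T_5$ of weight 3 that identify $A$ with $\mathbb C[X_1,\dots,X_5]/(S)$, where*
$$S=X_1^3+\dots+X_5^3-(X_1+\dots+X_5)^3.$$

At a singular point of the four dimensional cone $C=\{S=0\}$ one has $X_1^2=\dots=X_5^2$. So the singular locus lies in finitely many lines, and Sect. 1 applies with $m=5$ and $n=3$.

By the theorem of Baily and Borel [BB], the generators $T_i$ have no common zero and embed $\mathcal B/\Gamma$ into $\operatorname{Proj}A$. Consider the map
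$$T=(T_1,\dots,T_5):\tilde{\mathcal B}\longrightarrow C.$$
If $T(z')=T(z)$, then $z'=t\gamma z$ with $\gamma\in\Gamma$ and $t^3=1$. So the fibres of $T$ are countable. By the rank theorem, *the restriction of $T$ to any complex submanifold is an immersion on a dense open subset.*

**2.2 Definition.** *The space $\mathcal M(r)$ consists of the holomorphic maps $F:\mathcal B\to\mathbb C^3$ with*
$$F(\gamma w)=j(\gamma,w)^{r+1}\ {}^tJ(\gamma,w)^{-1}F(w)\qquad(\gamma\in\Gamma).\tag{2}$$
*We put $\mathcal M=\bigoplus_{r\in\mathbb Z}\mathcal M(r)$.*

This is the module used in Sect. 5 of [FS3], with the same grading: the brackets lie in $\mathcal M(5)$. Read literally, the representation $k_1^rk_2$ named there gives $J$ in place of ${}^tJ^{-1}$. That cannot be intended, since the module would then not contain the brackets. Indeed, they obey (2) and span $\mathbb C^3$ at a general point, while $J\ne{}^tJ^{-1}$ for $\gamma=\operatorname{diag}(1,\zeta,1,1)$.

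Let $\mathcal D(k)$ be the space of $\Gamma$-invariant holomorphic 1-forms of weight $k$ on $\tilde{\mathcal B}$, and let $\mathcal D=\bigoplus_{k\in\mathbb Z}\mathcal D(k)$. In the coordinates $(z_0,w)$, the Euler field is $E=z_0\,\partial/\partial z_0$. The holomorphic 1-forms of weight $r+1$ that vanish on $E$ are exactly the forms
$$\omega=z_0^{-r-1}\sum_{\nu=1}^3F_\nu(w)\,dw_\nu$$
with $F$ holomorphic, and (2) says that $\omega$ is invariant. Therefore
$$\mathcal M(r)=\{\omega\in\mathcal D(r+1);\ \ \omega(E)=0\}.\tag{3}$$

## 3. Invariant differentials and the Segre cubic

We regard the elements of $K$ both as rational functions on $C$ and, through $T$, as meromorphic functions on $\tilde{\mathcal B}$. The next lemma makes it unnecessary to know where $T$ ramifies, or to what order.

**3.1 Lemma.** *Let $\eta$ be a rational 1-form on $C$ such that $T^*\eta$ is holomorphic, and let $\xi$ be a polynomial vector field tangent to $C$. Then $\eta(\xi)\in K$ is holomorphic on $\tilde{\mathcal B}$.*

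*Proof.* It suffices to exclude a pole along any irreducible hypersurface $D\subset\tilde{\mathcal B}$. At a general point $p$ of $D$, the hypersurface is smooth and $T|_D$ is an immersion. We may also assume that $C$ is smooth at $T(p)$, since its singular locus has dimension at most one. Choose local coordinates $x_1,\dots,x_4$ on $C$ such that $T$ maps the germ of $D$ isomorphically onto $x_1=0$.

Let $e\ge1$ be the order of $x_1\circ T$ along $D$. It is finite because $T$ has generic rank four. After moving $p$ slightly and taking an $e$-th root of a unit, we have $x_1\circ T=y_1^e$, where $y_1$ is a reduced local equation of $D$. Together with $y_\nu=x_\nu\circ T$ for $\nu=2,3,4$, this gives coordinates at $p$ in which
$$T(y)=(y_1^e,y_2,y_3,y_4).$$
Write $\eta=\sum h_\nu\,dx_\nu$, and let $n_\nu$ be the order of $h_\nu$ along $x_1=0$. The coefficients of $T^*\eta$ have the orders
$$en_1+e-1,\quad en_2,\quad en_3,\quad en_4$$
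along $D$. These are nonnegative, so all $n_\nu\ge0$. Hence $\eta(\xi)$ has no pole along $x_1=0$, and its pull-back has none along $D$. ∎

**3.2 Proposition.** *The natural map $\Omega\to\mathcal D$ is an isomorphism of $A$-modules. It takes degree $k$ to weight $3k$.*

*Proof.* On $\tilde{\mathcal B}$ we have $\sum S_i\,dT_i=0$ with $S_5\not\equiv0$, and $T$ has generic rank four. Hence
$$dT_1\wedge\dots\wedge dT_4=\Delta\,dz_0\wedge\dots\wedge dz_3,\qquad\Delta\not\equiv0.$$
So every $K$-linear relation between the five $dT_i$ is a multiple of $\nabla S$. Injectivity now follows from Lemma 1.1 a).

Let $\omega\in\mathcal D$ be homogeneous. Cramer's rule gives $\omega=\sum_{i=1}^4(\Delta_i/\Delta)\,dT_i$, where $\Delta_i$ is defined like $\Delta$, with $\omega$ in place of $dT_i$. The functions $\Delta$ and $\Delta_i$ are holomorphic and homogeneous. Under $\gamma\in\Gamma$ they are multiplied by $(\det\gamma)^{-1}$, which is a unit of $\mathbb Z[\zeta]$ and hence a sixth root of unity. Thus
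$$g_i:=\Delta_i/\Delta=\Delta_i\Delta^5/\Delta^6\in K.$$

Put $g_5=0$ and apply Lemma 3.1 to
$$\eta=\sum_{\nu=1}^5 g_\nu\,dX_\nu,\qquad \xi=S_i\frac{\partial}{\partial X_j}-S_j\frac{\partial}{\partial X_i}.$$
It shows that $S_ig_j-S_jg_i$ is holomorphic on $\tilde{\mathcal B}$. This function is also invariant and homogeneous, so it belongs to $A$. By Lemma 1.1 b), we have $g=a+h\nabla S$ with $a\in A^5$ and $h\in K$. Therefore $\omega=\sum a_i\,dT_i$. ∎

## 4. The structure theorem

**4.1 Theorem.** *We have $\mathcal M=\mathcal N$. More precisely, the ten brackets $\{T_i,T_j\}$, $1\le i<j\le5$, generate $\mathcal M$, and (1), with skew symmetry, is a system of defining relations.*

**Hilbert function.** *The common Hilbert function of $\mathcal M$ and $\mathcal N$ is*
$$\frac{10t^5-t^{14}}{(1-t^3)^4}=10t^5+40t^8+100t^{11}+199t^{14}+346t^{17}+550t^{20}+\cdots.$$

*Proof.* Identify $\mathcal D$ with $\Omega$ by Proposition 3.2. Since $dT_i(E)=-3T_i$, evaluation on $E$ is the map $-3\iota$. By (3), $\mathcal M$ is the kernel of $\iota$. Proposition 1.2 now gives the generators, the relations, and the Hilbert series
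$$1+\frac{(5s-s^3-1)(1+s+s^2)}{(1-s)^4}=\frac{10s^2-s^5}{(1-s)^4}.$$
Degree $k$ corresponds to $r+1=3k$, so $s^k$ has to be replaced by $t^{3k-1}$. ∎

Finally we verify the two discrepancies with [FS3] directly.

**4.2 Remark.** *Neither Hilbert function in [FS3, Theorem 5.7] is correct, and the element of [FS3, Lemma 5.6] is not holomorphic.*

*Proof.* Both printed series have the denominator $(t^3-1)^3$, so their coefficients grow at most quadratically. But both modules contain $A\{T_1,T_2\}\cong A$, and the dimensions of the graded pieces of $A$ grow cubically.

With $u=T_3+T_4+T_5$, the element in question is, up to a constant factor,
$$\varphi=\frac{u(2T_1+u)\{T_1,T_2\}+T_2\psi}{T_1T_2}$$
for a certain $\psi\in\mathcal N$. It is invariant and homogeneous. If it were holomorphic, it would lie in $\Omega$ by Proposition 3.2. Clearing the denominator would give
$$u(2T_1+u)\,T_1\,dT_2\in T_2\,\Omega.$$
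Evaluate this at the point $(1,0,-1,0,0)\in C$, where $T_2=0$ and $u(2T_1+u)T_1=-1$. It follows that $(0,1,0,0,0)$ is a multiple of $\nabla S=(3,0,3,0,0)$, which is false. ∎
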